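\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\title{Transformations of fibre functors by matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Verdon's two classifications of unitary pseudonatural transformations (UPTs) between fibre functors. The first identifies UPTs with finite-dimensional $*$-representations of a bi-Hopf-Galois object; we obtain it from the trace pairing and one formula for an inverse matrix. The second describes UPTs out of a given fibre functor, together with their targets, by simple Frobenius monoids; we obtain it from the fact that $B(H)$ has a single irreducible representation. No diagrammatic calculus, pivotal structure or 2-categorical Morita theory is used.
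\end{abstract}

\section{Introduction}

\subsection{Overview}
A fibre functor realises a $C^*$-tensor category by Hilbert spaces and linear maps. Two realisations which are not isomorphic may still be intertwined with the help of an auxiliary Hilbert space $H$. Such an intertwining is called a \emph{unitary pseudonatural transformation} (UPT). In~\cite{Verdon}, UPTs are classified in two ways. Here we prove both classifications in full generality, using no result of~\cite{Verdon} or its companion~\cite{VerdonUPT}. The application to quantum graphs in~\cite[\S5]{Verdon} is not revisited.

Throughout we evaluate functors on \emph{words} of objects. This device comes from Mac Lane's strictification~\cite{MacLane}, and is used for fibre functors in~\cite[Def.~3.7]{BDRV}. It turns the multiplicators and unitor into values of the functor, so that their coherence never has to be checked separately.

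\paragraph{Hopf-Galois theory.}
Two fibre functors $F_1,F_2$ are linked by a $*$-algebra $Z$, their bi-Hopf-Galois object. The first result (Theorem~\ref{thm:galois}) says that the following categories are isomorphic:
\begin{itemize}
\item Finite-dimensional $*$-representations of $Z$, with intertwiners.
\item UPTs $F_1\to F_2$, with modifications.
\end{itemize}
The proof in~\cite[\S3.2]{Verdon} makes a construction in each direction, verifies the axioms for each by diagrams, and then shows that the two are inverse. We start from a bijection of linear data and compare the axioms across it. The only calculation is Lemma~\ref{lem:inverse}.

The ingredients of this part are known. For $H=\mathbb{C}$ the result is in~\cite[Thm~4.4.1]{Bichon}; see also~\cite[Props.~B.27--B.28]{HM}. The calculation is the one which makes the generating matrices of $Z$ unitary in~\cite[Thm~3.9]{BDRV} and~\cite[Thm~2.3.11]{NT}. We observe that, read as an equivalence, it settles both directions at once.

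\paragraph{Morita theory.}
Let $F$ be the canonical fibre functor of a compact quantum group $G$ with Hopf $*$-algebra $A_G$. The second result (Theorem~\ref{thm:morita}) says that simple Frobenius monoids in $\Rep(A_G)$ classify:
\begin{itemize}
\item UPTs out of $F$, when the monoids are taken up to unitary $*$-isomorphism.
\item The targets of these UPTs, when the monoids are taken up to Morita equivalence.
\end{itemize}
The proof in~\cite[\S4.2]{Verdon}, which extends~\cite{MRV}, builds a functor from a family of idempotents and checks each of its axioms in turn. The bijections then come from Morita theory in a pivotal dagger 2-category~\cite[\S6]{VerdonUPT}. A splitting theorem for general $C^*$-2-categories of functors was later given by Ghosh~\cite{Ghosh}.

We instead read a simple Frobenius monoid as a family of $*$-representations of $B(H)$. Each is a multiple of $H$. The unitaries exhibiting this are the UPT, and the new functor is forced by naturality. Both bijections then follow from one application of Schur's lemma (Lemma~\ref{lem:compare}). The idea that an action on a matrix algebra is inner is that of the Skolem--Noether theorem; see~\cite{Masuoka} for coalgebra actions and~\cite{DeCommer} for an operator-algebraic counterpart. We also need the dual of a UPT to be unitary (Lemma~\ref{lem:dual}). Our proof of this is a finite-dimensional form of the trace argument behind the Kac quotient of Vaes and So{\l}tan~\cite[Appendix~A]{Soltan}.

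\subsection{Structure}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:galois} proves the Hopf-Galois classification, and Section~\ref{sec:morita} the Morita classification.

\section{Background}\label{sec:background}

All Hilbert spaces are finite-dimensional, all representations are unital, and $\dagger$ denotes the adjoint. We treat $\Hilb$ as strict and fix a small strict $C^*$-tensor category $\cC$ with conjugates. A \emph{fibre functor} is a linear, dagger-preserving monoidal functor $\cC\to\Hilb$ whose multiplicators $m_{V,W}$ and unitor $u$ are unitary.

\subsection{Unitary pseudonatural transformations}
We view a map $a:K\otimes H\to K'\otimes H$ as a matrix with entries in $B(H)$. A map $s:K\to K'$ is identified with $s\otimes 1_H$. Numerical subscripts on operators indicate the tensor legs on which they act. For two such matrices we put $a\odot b:=a_{13}b_{23}$, the matrix with entries $a_{ij}b_{kl}$. For maps $s,s',t,t'$ not involving $H$ we have
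\begin{equation}\label{eq:interchange}
(sas')\odot(tbt')=(s\otimes t)(a\odot b)(s'\otimes t').
\end{equation}
The following is the definition of~\cite{Verdon}, with the two output factors swapped.

\begin{definition}\label{def:upt}
A \emph{UPT} $(\alpha,H):F_1\to F_2$ is a family of unitaries $\alpha_V:F_1(V)\otimes H\to F_2(V)\otimes H$ such that, for all objects $V,W$ and all $f:V\to W$,
\[
\alpha_WF_1(f)=F_2(f)\alpha_V,\qquad
\alpha_{V\otimes W}\,m^{F_1}_{V,W}=m^{F_2}_{V,W}(\alpha_V\odot\alpha_W),\qquad
\alpha_{\mathbf 1}u^{F_1}=u^{F_2}.
\]
A \emph{modification} $(\alpha,H)\to(\beta,H')$ is a linear map $t:H\to H'$ with $(1\otimes t)\alpha_V=\beta_V(1\otimes t)$ for all $V$. The \emph{composite} of $(\alpha,H):F_1\to F_2$ and $(\beta,H'):F_2\to F_3$ is the UPT $(\alpha\otimes\beta,H\otimes H')$ with components $(\beta_V)_{13}(\alpha_V)_{12}$.
\end{definition}
\noindent
UPTs with $H=\mathbb{C}$ are the unitary monoidal natural isomorphisms. The UPTs $F\to F$ and their modifications form a monoidal dagger category $\End(F)$.

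\subsection{Words}\label{sec:words}
Let $\cW$ be the category whose objects are finite words $v=(V_1,\dots,V_n)$ of objects of $\cC$. Morphisms between words are morphisms between their tensor products in $\cC$, and the monoidal product is concatenation. The one-letter words form a copy of $\cC$, equivalent to $\cW$. Identity morphisms of $\cC$ give canonical unitaries
\begin{equation}\label{eq:canonical}
(V,W)\to(V\otimes W),\qquad \emptyset\to(\mathbf 1).
\end{equation}

Fibre functors on $\cC$ are the same as \emph{strict} monoidal linear dagger functors $\cW\to\Hilb$. Indeed, a fibre functor extends by $F(v):=F(V_1)\otimes\dots\otimes F(V_n)$, morphisms being conjugated by the iterated multiplicators and unitor. Conversely, a strict functor restricts to $\cC$, with $m$ and $u$ the images of~\eqref{eq:canonical}. The coherence equations are then images of equations in $\cW$.

Similarly, a family $\alpha_V$ has a unique extension to words satisfying
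\begin{equation}\label{eq:M}
\alpha_\emptyset=1,\qquad \alpha_{vw}=\alpha_v\odot\alpha_w. \tag{M}
\end{equation}
The three equations of Definition~\ref{def:upt} are together equivalent to
\begin{equation}\label{eq:N}
\alpha_wF_1(f)=F_2(f)\alpha_v\qquad\text{for all } f:v\to w\text{ in }\cW. \tag{N}
\end{equation}
This is because they are the instances of~\eqref{eq:N} for morphisms of $\cC$ and for~\eqref{eq:canonical}. These morphisms generate $\cW$ under composition, inversion and monoidal product, and these operations preserve~\eqref{eq:N}, the last by~\eqref{eq:interchange}. From now on, then, a UPT is a family of unitaries indexed by words and satisfying~\eqref{eq:M} and~\eqref{eq:N}.

\section{UPTs and representations of Hopf-Galois objects}\label{sec:galois}

\subsection{Background on the algebra $Z$}
We recall the definition of $Z=\Hom^\vee(F_1,F_2)$ from~\cite{JS,Bichon} and~\cite[\S3.1]{Verdon}. Using $\cW$ in place of the equivalent category $\cC$ does not change the vector space, and absorbs the multiplicators in the product.

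The space $Z$ is spanned by symbols $[v,x]$, linear in $x\in\Hom(F_2(v),F_1(v))$, subject to
\begin{equation}\label{eq:relations}
[w,F_1(f)x]=[v,xF_2(f)]\qquad\text{for } f:v\to w,\quad x:F_2(w)\to F_1(v).
\end{equation}
Choose for each $v$ a conjugate $\bar v$, with solutions $R:\emptyset\to\bar vv$ and $\bar R:\emptyset\to v\bar v$ of the conjugate equations. The $*$-algebra structure is
\[
1=[\emptyset,1],\qquad [v,x][w,y]=[vw,x\otimes y],\qquad [v,x]^*=[\bar v,(x^\dagger)^T],
\]
where the transpose of $y:F_1(v)\to F_2(v)$ is $y^T=(F_2(R^\dagger)\otimes1)(1\otimes y\otimes1)(1\otimes F_1(\bar R))$.

Given orthonormal bases $(e_j)$ of $F_1(v)$ and $(e'_i)$ of $F_2(v)$, define vectors $\bar e_j$ and $\bar e'_i$ by
\begin{equation}\label{eq:cups}
F_1(\bar R)=\sum_j e_j\otimes\bar e_j,\qquad F_2(\bar R)=\sum_i e'_i\otimes\bar e'_i.
\end{equation}
The conjugate equations say that these are bases of $F_1(\bar v)$ and $F_2(\bar v)$, not necessarily orthonormal, and that
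\begin{equation}\label{eq:caps}
F_1(R^\dagger)(\bar e_j\otimes e_l)=\delta_{jl},\qquad F_2(R^\dagger)(\bar e'_i\otimes e'_k)=\delta_{ik}.
\end{equation}
Let $z_{ij}\in Z$ be the class of the matrix unit $e'_i\mapsto e_j$, and $\bar z_{ij}$ the class of the matrix unit $\bar e'_i\mapsto\bar e_j$. Substituting~\eqref{eq:cups} and~\eqref{eq:caps} in the transpose gives $z_{ij}^*=\bar z_{ij}$.

\subsection{The isomorphism of categories}

\begin{lemma}\label{lem:inverse}
Let linear maps $\alpha_v:F_1(v)\otimes H\to F_2(v)\otimes H$ satisfy~\eqref{eq:M} and~\eqref{eq:N}. Let $(a_{ij})$ be the matrix of $\alpha_v$ in the bases $e,e'$, and $(b_{ij})$ the matrix of $\alpha_{\bar v}$ in the bases $\bar e,\bar e'$. Then $\alpha_v$ is unitary if and only if $b_{ij}=a_{ij}^\dagger$ for all $i,j$.
\end{lemma}
\begin{proof}
By~\eqref{eq:M}, \eqref{eq:cups} and~\eqref{eq:caps}, the equation~\eqref{eq:N} for $\bar R$ and for $R^\dagger$ reads
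\[
\sum_j a_{ij}b_{kj}=\delta_{ik}1,\qquad \sum_i b_{ij}a_{il}=\delta_{jl}1.
\]
So $\alpha_v$ is invertible, and its inverse has $(j,i)$ entry $b_{ij}$. Its adjoint has $(j,i)$ entry $a_{ij}^\dagger$.
\end{proof}

\begin{theorem}\label{thm:galois}
For fibre functors $F_1,F_2$ on $\cC$, the formula
\begin{equation}\label{eq:pairing}
\pi([v,x])=(\Tr\otimes\id)(\alpha_vx)
\end{equation}
defines an isomorphism between the category of UPTs $(\alpha,H):F_1\to F_2$ and modifications, and the category of finite-dimensional $*$-representations $\pi:Z\to B(H)$ and intertwiners. It is the identity on the underlying Hilbert spaces and linear maps.
\end{theorem}
\begin{proof}
The trace pairing is nondegenerate. Hence~\eqref{eq:pairing} is a bijection between arbitrary families $\alpha_v\in\Hom(F_1(v),F_2(v))\otimes B(H)$ and arbitrary linear maps $\pi:\bigoplus_v\Hom(F_2(v),F_1(v))\to B(H)$. In any bases, $\pi$ sends the matrix units to the entries of $\alpha_v$. We impose the axioms on both sides in turn.
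\begin{itemize}
\item \emph{Naturality.} The two sides of~\eqref{eq:relations} are sent to the pairings of $x$ with $\alpha_wF_1(f)$ and with $F_2(f)\alpha_v$. So $\pi$ descends to $Z$ exactly when~\eqref{eq:N} holds.
\item \emph{Monoidality.} We have $\pi(1)=\alpha_\emptyset$. Moreover $\pi([vw,x\otimes y])$ and $\pi([v,x])\pi([w,y])$ are the pairings of $x\otimes y$ with $\alpha_{vw}$ and with $\alpha_v\odot\alpha_w$. So $\pi$ is a unital homomorphism exactly when~\eqref{eq:M} holds.
\item \emph{Unitarity.} We have $\pi(z_{ij})=a_{ij}$ and $\pi(z_{ij}^*)=\pi(\bar z_{ij})=b_{ij}$, and the $z_{ij}$ span $Z$ as $v$ varies. By Lemma~\ref{lem:inverse}, $\pi$ preserves the involution exactly when every $\alpha_v$ is unitary.
\end{itemize}
Finally, a map $H\to H'$ is a modification exactly when it intertwines all matrix entries, that is, when it intertwines the representations.
\end{proof}

\section{Morita classification of UPTs and their targets}\label{sec:morita}

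Fix a fibre functor $F$. In this section, as is implicit in~\cite[\S4]{Verdon}, the UPTs being classified have $H\neq0$. Their targets are the fibre functors \emph{accessible} from $F$.

If $F$ is the canonical functor on $\Rep(G)$, then $\Hom^\vee(F,F)=A_G$, with coproduct $z_{ij}\mapsto\sum_kz_{ik}\otimes z_{kj}$. Theorem~\ref{thm:galois} therefore identifies $\End(F)$ with $\Rep(A_G)$, and composition of UPTs with the tensor product of representations, up to the order of the factors. That order is immaterial below, since reversing it only replaces monoids by their opposites. We work in $\End(F)$.

\subsection{Background on matrix algebras and Frobenius monoids}
We identify $H_1\otimes H_2^*$ with $\Hom(H_2,H_1)$. For $y\in B(H_2)$, the transpose $y^\tp\in B(H_2^*)$ then acts as right multiplication by $y$.

\begin{lemma}\label{lem:schur}
Let $H\neq0$.
\begin{enumerate}
\item Every $*$-representation $\rho$ of $B(H)$ is unitarily equivalent to $x\mapsto1\otimes x$ on some $K\otimes H$.
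\item A map $K\otimes H\to K'\otimes H$ commuting with $B(H)$ equals $t\otimes1$ for a unique $t$.
\end{enumerate}
The same holds for Hilbert spaces with commuting left and right $*$-actions of $B(H_1)$ and $B(H_2)$, with $\Hom(H_2,H_1)$ in place of $H$.
\end{lemma}
\begin{proof}
Let $(h_k)$ be an orthonormal basis of $H$, with matrix units $\varepsilon_{kl}$. For (1), let $K$ be the range of $\rho(\varepsilon_{11})$; then $\xi\otimes h_k\mapsto\rho(\varepsilon_{k1})\xi$ is a unitary intertwiner. For (2), the entries of the map are central in $B(H)$, hence scalar. The last claim is the case $H=H_1\otimes H_2^*$.
\end{proof}

We now spell out the definitions of~\cite[\S4]{Verdon} on underlying Hilbert spaces. We freely transport structure along a unitary, which thereby becomes a unitary modification.
\begin{itemize}
\item A \emph{simple Frobenius monoid} in $\End(F)$ is, after such transport, an object $(A,B(H))$ with $H\ne0$ for which the product and unit of $B(H)$ are modifications. The inner product is $\dim(H)\Tr(x^\dagger y)$. (The map $x\mapsto x/\sqrt{\dim H}$ takes the normalised endomorphism algebra of~\cite{Verdon} to this form.) The Frobenius and speciality equations are identities of linear maps which hold in $B(H)$.
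\item A \emph{unitary $*$-isomorphism} of such monoids is a unitary modification which is an isomorphism of $*$-algebras. By Lemma~\ref{lem:schur}, it is conjugation by a unitary $H_1\to H_2$.
\item A \emph{dagger $A$-$B$-bimodule} is an object $M$ of $\End(F)$ whose Hilbert space has commuting left and right $*$-actions of $A$ and $B$, such that $A\otimes M\otimes B\to M$ is a modification.
\item The \emph{relative tensor product} $M\otimes_BN$ is the subobject of $M\otimes N$ given by the projection $n\otimes n'\mapsto\sum_kny_k\otimes y_k^\dagger n'$, where $(y_k)$ is an orthonormal basis of $B$. This projection is $B$-balanced and $\sum_ky_ky_k^\dagger=1$, so the quotient map identifies its range with the algebraic tensor product over $B$.
\item $A$ and $B$ are \emph{Morita equivalent} if there are dagger bimodules with $M\otimes_BN\cong A$ and $N\otimes_AM\cong B$, by unitary modifications which are bimodule maps.
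\item UPTs $\alpha:F\to F_1$ and $\beta:F\to F_2$ are \emph{equivalent} if there is a unitary modification $\alpha\to\beta\otimes E$ for some unitary monoidal natural isomorphism $E:F_2\to F_1$.
\end{itemize}

An object $(\mu,N)$ of $\End(F)$ is determined by the linear maps
\[
\hat\mu_v:N\to B(F(v))\otimes N,\qquad \hat\mu_v(n)\,\xi:=\mu_v^\dagger(\xi\otimes n)\quad(\xi\in F(v)).
\]
Taking adjoints in~\eqref{eq:M} and~\eqref{eq:N} gives, for $f:v\to w$,
\begin{equation}\label{eq:hat}
\hat\mu_\emptyset=\id,\qquad \hat\mu_{vw}=(\id\otimes\hat\mu_w)\hat\mu_v,\qquad F(f)\hat\mu_v(n)=\hat\mu_w(n)F(f).
\end{equation}
Since components are unitary, a linear map is a modification exactly when it intertwines the hatted maps. The hatted map of $\mu\otimes\nu$ is $n\otimes n'\mapsto\hat\mu_v(n)_{12}\,\hat\nu_v(n')_{13}$. Consequently, \emph{a product or an action is a modification exactly when the hatted maps are multiplicative for it}.

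\subsection{From UPTs to monoids and back}

\begin{lemma}\label{lem:dual}
If $(\alpha,H):F_1\to F_2$ is a UPT, then $\alpha_v^*:=(\id\otimes\tp)(\alpha_v^\dagger)$ defines a UPT $(\alpha^*,H^*):F_2\to F_1$.
\end{lemma}
\begin{proof}
The equation~\eqref{eq:N} follows from that for $\alpha$ and $f^\dagger$. The equation~\eqref{eq:M} holds because $\dagger$ and $\tp$ both reverse products. In the notation of Lemma~\ref{lem:inverse}, $\alpha_v^*$ is the full transpose of the matrix $(a_{ij}^\dagger)_{i,j}$, so it remains to show that this matrix is unitary.

By the Schmidt decomposition of~\eqref{eq:cups}, we may choose $e,e'$ so that the bases $\bar e,\bar e'$ are orthogonal. Put $s_j=\|\bar e_j\|$ and $r_i=\|\bar e'_i\|$. By Lemma~\ref{lem:inverse}, the unitary $\alpha_{\bar v}$ has entries $(r_i/s_j)\,a_{ij}^\dagger$ in the normalised bases. Since $\alpha_v$ and $\alpha_{\bar v}$ are unitary, every row and column of each of the arrays
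\[
p_{ij}=\Tr(a_{ij}^\dagger a_{ij}),\qquad q_{ij}=(r_i/s_j)^2p_{ij}
\]
sums to $\dim H$. Therefore
\[
0=\sum_{i,j}(q_{ij}-p_{ij})(r_i-s_j)=\sum_{i,j}p_{ij}\,\frac{(r_i+s_j)(r_i-s_j)^2}{s_j^2}.
\]
All terms on the right are nonnegative, so $r_i=s_j$ whenever $a_{ij}\neq0$. Thus $(a_{ij}^\dagger)_{i,j}$ is the matrix of $\alpha_{\bar v}$ in orthonormal bases, and is unitary.
\end{proof}

Let $(\alpha,H_1):F\to F_1$ and $(\beta,H_2):F\to F_2$ be UPTs, and let $E:F_2(v)\to F_1(v)$ be any linear map. Since $(\beta_v^*)^\dagger=(\id\otimes\tp)(\beta_v)$ acts by right multiplication, for $\xi\in F(v)$ and $x\in H_1\otimes H_2^*$ we have
\begin{equation}\label{eq:sandwich}
(\alpha_v)^\dagger_{12}\,(E\otimes1\otimes1)\,(\beta_v^*)^\dagger_{13}\,(\xi\otimes x)=\big(\alpha_v^\dagger(E\otimes x)\beta_v\big)\,\xi.
\end{equation}

\begin{construction}\label{con:monoid}
Let $\alpha,\beta,\gamma$ be UPTs from $F$ to a common target. By Lemma~\ref{lem:dual}, $\alpha\otimes\beta^*$ is an object of $\End(F)$. By~\eqref{eq:sandwich}, its hatted map is
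\[
x\mapsto\alpha_v^\dagger(1\otimes x)\beta_v.
\]
These maps are multiplicative for composition of operators, so composition is a modification
\[
(\alpha\otimes\beta^*)\otimes(\beta\otimes\gamma^*)\to\alpha\otimes\gamma^*.
\]
They are unital when $\alpha=\beta$. Hence $A_\alpha:=\alpha\otimes\alpha^*$ is a simple Frobenius monoid, and $\alpha\otimes\beta^*$ is a dagger $A_\alpha$-$A_\beta$-bimodule.
\end{construction}

\begin{proposition}\label{prop:split}
Every simple Frobenius monoid $(A,B(H))$ in $\End(F)$ equals $A_\alpha$ for some fibre functor $F'$ and UPT $(\alpha,H):F\to F'$. One can take $F'(V)$ to be the range of the projection $\hat A_V(\varepsilon_{11})$ on $F(V)\otimes H$.
\end{proposition}
\begin{proof}
The product and unit are modifications, so $\rho_v:=\hat A_v$ is a unital homomorphism $B(H)\to B(F(v))\otimes B(H)$. Let $L$ be the faithful $*$-representation of the latter algebra on the Hilbert space $F(v)\otimes B(H)$, with $B(H)$ acting by left multiplication. Multiplicativity of $\rho_v$ says that $L(\rho_v(x))=A_v^\dagger L(1\otimes x)A_v$. As $A_v$ is unitary, $\rho_v$ preserves adjoints.

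For each object $V$, Lemma~\ref{lem:schur}(1) now gives a space $F'(V)$ as in the statement and a unitary $\alpha_V:F(V)\otimes H\to F'(V)\otimes H$ implementing $\rho_V$. Extend $F'$ to words by tensor product, and $\alpha$ by~\eqref{eq:M}. The first two equations of~\eqref{eq:hat} give, by induction on the word $v$,
\begin{equation}\label{eq:inner}
\rho_v(x)=\alpha_v^\dagger(1\otimes x)\alpha_v.
\end{equation}
For $f:v\to w$, the last equation of~\eqref{eq:hat} then says that $\alpha_wF(f)\alpha_v^\dagger$ commutes with $B(H)$. By Lemma~\ref{lem:schur}(2) we may define $F'(f)$ by
\[
F'(f)\otimes1_H:=\alpha_wF(f)\alpha_v^\dagger.
\]
This is linear in $f$, preserves identities, composites and daggers, and makes~\eqref{eq:N} true. For $f:v\to v'$ and $g:w\to w'$,
\[
\big(F'(f)\otimes F'(g)\big)\alpha_{vw}=\big(F'(f)\alpha_v\big)\odot\big(F'(g)\alpha_w\big)=\big(\alpha_{v'}F(f)\big)\odot\big(\alpha_{w'}F(g)\big)=\alpha_{v'w'}F(f\otimes g).
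\]
Here the outer equalities use~\eqref{eq:interchange} and the middle one uses~\eqref{eq:N}. So $F'(f\otimes g)=F'(f)\otimes F'(g)$. By Section~\ref{sec:words}, $F'$ is a fibre functor and $\alpha$ is a UPT. By~\eqref{eq:inner}, $A=A_\alpha$.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:compare}
Let $(\alpha,H_1):F\to F_1$ and $(\beta,H_2):F\to F_2$ be UPTs. Let $\mu$ be a dagger $A_\alpha$-$A_\beta$-bimodule whose underlying bimodule is $\Hom(H_2,H_1)$. Then there is a unitary monoidal natural isomorphism $E:F_2\to F_1$ with
\begin{equation}\label{eq:E}
\hat\mu_v(x)=\alpha_v^\dagger(E_v\otimes x)\beta_v.
\end{equation}
\end{lemma}
\begin{proof}
The action is a modification, so $x\mapsto\alpha_v\hat\mu_v(x)\beta_v^\dagger$ is a map of $B(H_1)$-$B(H_2)$-bimodules
\[
\Hom(H_2,H_1)\to\Hom(F_2(v),F_1(v))\otimes\Hom(H_2,H_1).
\]
By Lemma~\ref{lem:schur}(2) it is $x\mapsto E_v\otimes x$ for a unique $E_v$. This gives~\eqref{eq:E}.
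\begin{itemize}
\item \emph{Naturality.} For $f:v\to w$, the equations~\eqref{eq:N} and~\eqref{eq:hat} give
\[
F_1(f)\,\alpha_v\hat\mu_v(x)\beta_v^\dagger=\alpha_w\hat\mu_w(x)\beta_w^\dagger\,F_2(f),
\]
that is, $F_1(f)E_v=E_wF_2(f)$.
\item \emph{Monoidality.} Clearly $E_\emptyset=1$. Using~\eqref{eq:E} twice in~\eqref{eq:hat}, we get
\[
\hat\mu_{vw}(x)=(\alpha_v\odot\alpha_w)^\dagger(E_v\otimes E_w\otimes x)(\beta_v\odot\beta_w),
\]
so $E_{vw}=E_v\otimes E_w$.
\item \emph{Unitarity.} By~\eqref{eq:sandwich}, $\mu_v^\dagger=(\alpha_v)^\dagger_{12}(E_v\otimes1\otimes1)(\beta_v^*)^\dagger_{13}$. Since $\mu_v$, $\alpha_v$ and $\beta_v^*$ are unitary, so is $E_v$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:morita}
Let $F$ be a fibre functor. Construction~\ref{con:monoid} and Proposition~\ref{prop:split} induce mutually inverse bijections between:
\begin{enumerate}
\item UPTs out of $F$ up to equivalence, and simple Frobenius monoids in $\End(F)$ up to unitary $*$-isomorphism.
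\item Fibre functors accessible from $F$ up to unitary monoidal natural isomorphism, and simple Frobenius monoids in $\End(F)$ up to Morita equivalence.
\end{enumerate}
For the canonical fibre functor on $\Rep(G)$, these are the simple Frobenius monoids in $\Rep(A_G)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:split}, every simple Frobenius monoid is unitarily $*$-isomorphic to some $A_\alpha$. It remains to compare two UPTs $(\alpha,H_1):F\to F_1$ and $(\beta,H_2):F\to F_2$. The formula $\hat A_{\beta,v}(x)=\beta_v^\dagger(1\otimes x)\beta_v$ shows two things. Replacing $\beta$ by $\beta\otimes E$, for a unitary monoidal natural isomorphism $E$, leaves $A_\beta$ unchanged. Transporting $\beta$ along a unitary $\tau$ transports $A_\beta$ along conjugation by $\tau$.

\emph{(1)} By these observations, equivalent UPTs have unitarily $*$-isomorphic monoids. Conversely, a unitary $*$-isomorphism is conjugation by a unitary, so after transport we may assume $H_1=H_2$ and $A_\alpha=A_\beta$. Apply Lemma~\ref{lem:compare} to $\mu=A_\alpha$ and set $x=1$ in~\eqref{eq:E}. This gives $\alpha_v=E_v\beta_v$, that is, $\alpha=\beta\otimes E$.

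\emph{(2)} Suppose $F_1\cong F_2$. Replacing $\beta$ by $\beta\otimes E$, we may assume $F_1=F_2$. Take the bimodules $M=\alpha\otimes\beta^*$ and $N=\beta\otimes\alpha^*$ of Construction~\ref{con:monoid}. Composition of operators restricts to a modification $c:M\otimes_{A_\beta}N\to A_\alpha$. Its underlying map is the usual bimodule isomorphism
\begin{equation}\label{eq:compose}
\Hom(H_2,H_1)\otimes_{B(H_2)}\Hom(H_1,H_2)\cong B(H_1).
\end{equation}
The bimodule endomorphism $cc^\dagger$ of $B(H_1)$ is scalar, so a multiple of $c$ is unitary. By symmetry also $N\otimes_{A_\alpha}M\cong A_\beta$, and the monoids are Morita equivalent.

Conversely, let $M,N$ be a Morita equivalence between $A_\alpha$ and $A_\beta$. By Lemma~\ref{lem:schur}(1), their underlying bimodules may be taken to be $K\otimes\Hom(H_2,H_1)$ and $K'\otimes\Hom(H_1,H_2)$. By~\eqref{eq:compose}, the isomorphism $M\otimes_{A_\beta}N\cong A_\alpha$ gives $\dim K\cdot\dim K'=1$. So $K\cong\mathbb{C}$, and Lemma~\ref{lem:compare} applied to $M$ gives $F_2\cong F_1$.
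\end{proof}

\begin{remark}
By part (1), a UPT $\alpha$ is determined up to equivalence by $A_\alpha$. Any other way of splitting a simple Frobenius monoid, such as that of~\cite[\S4.2]{Verdon}, therefore agrees with Proposition~\ref{prop:split} up to equivalence and induces the same bijections.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bichon}
J.~Bichon. Galois extension for a compact quantum group. 1999. arXiv:math/9902031.

\bibitem{BDRV}
J.~Bichon, A.~De~Rijdt and S.~Vaes. Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups. \emph{Comm. Math. Phys.} 262:703--728, 2006. arXiv:math/0502018.

\bibitem{DeCommer}
K.~De~Commer. On projective representations for compact quantum groups. 2010. arXiv:1006.2278.

\bibitem{Ghosh}
M.~Ghosh. Q-system completion of 2-functors. 2023. arXiv:2304.13470.

\bibitem{HM}
H.~Halvorson, with an appendix by M.~M\"uger. Algebraic quantum field theory. 2006. arXiv:math-ph/0602036.

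\bibitem{JS}
A.~Joyal and R.~Street. An introduction to Tannaka duality and quantum groups. In \emph{Category Theory}, pages 413--492. Springer, 1991.

\bibitem{MacLane}
S.~Mac~Lane. \emph{Categories for the Working Mathematician}, second edition. Springer, 1998.

\bibitem{Masuoka}
A.~Masuoka. Coalgebra actions on Azumaya algebras. \emph{Tsukuba J. Math.} 14(1):107--112, 1990.

\bibitem{MRV}
B.~Musto, D.~Reutter and D.~Verdon. The Morita theory of quantum graph isomorphisms. \emph{Comm. Math. Phys.} 365(2):797--845, 2019. arXiv:1801.09705.

\bibitem{NT}
S.~Neshveyev and L.~Tuset. \emph{Compact Quantum Groups and Their Representation Categories}. Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{Soltan}
P.~M.~So{\l}tan. Quantum Bohr compactification. \emph{Illinois J. Math.} 49, 2005. arXiv:math/0604620.

\bibitem{VerdonUPT}
D.~Verdon. Unitary pseudonatural transformations. 2020. arXiv:2004.12760.

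\bibitem{Verdon}
D.~Verdon. Unitary transformations of fibre functors. \emph{J. Pure Appl. Algebra} 226(7):106989, 2022. arXiv:2004.12761.

\end{thebibliography}
\end{document}
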